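# Magnetic solitons in a spin-1 condensate: existence, uniqueness and stability at all antiferromagnetic couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic solitons are localized pulses of magnetization that travel through an antiferromagnetic Bose–Einstein condensate. Their analytical theory freezes the total density and discards one of the three spin components. Here we remove both approximations. For the one-dimensional spin-1 Gross–Pitaevskii equations, with any antiferromagnetic spin coupling weaker than the density coupling, we prove that there is exactly one magnetic soliton at each nonzero velocity below the speed of spin sound. It has the lowest energy of all three-component states with its momentum, and it is nonlinearly stable for every quadratic Zeeman shift $q\le0$. Its energy is fixed by the number of atoms it expels, and its relative phase jump is strictly smaller than the value $\pi$ usually assigned to it.

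## Introduction

Multicomponent condensates carry solitary waves that have no scalar counterpart. Among them is the magnetic soliton, in which a hump in one spin state sits on a dip in another. Qu, Pitaevskii and Stringari found its profile by holding the total density constant [1], and phase imprinting produced it in sodium [2,3]. Chai et al. [2] stressed that their soliton lives inside a spin-1 gas, whose third component is reachable by spin exchange. Spin-rotated versions [4] and multi-solitons in immiscible mixtures [5] have followed.

The theory still rests on limiting cases. At constant density two components obey the Landau–Lifshitz equation [6,7], whose moving solitons are orbitally and asymptotically stable [8,9]. With density variations included, there are small-amplitude expansions [10] and numerical studies of dark–antidark states [11,12]. Rigorous results for coupled Gross–Pitaevskii equations cover static domain walls [13], the existence of dark–bright solitons [14], and the stability of a dark soliton with an empty second component [15]. We know of no proof that moving magnetic solitons exist and are stable at finite spin coupling, even with two components.

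We give such a proof for the full spin-1 equations, with no small parameter. The main new ingredient is that the coherence between the $m_F=\pm1$ states solves the adjoint of the equation for the magnetization. This provides an explicit positive Green's function, although the soliton itself is not known in closed form.

## Results

We set $\hbar$, the atomic mass and the background density to one. Let $a$ and $b$ be the density and spin couplings (the one-dimensional $g_{\rm d}$ and $g_{\rm s}$ of Ref. [2]). For $q\le0$, the spin-1 Gross–Pitaevskii equations are $i\partial_t\psi=\delta E/\delta\psi^*$, with

$$E=\int\Big[\tfrac12|\psi'|^2+\tfrac a2(n-1)^2+\tfrac b2|\mathbf F|^2+|q|\,|\psi_0|^2\Big]dx.\tag1$$

Here $n$ is the total density, $\mathbf F$ is the spin density and $\psi_0$ is the $m_F=0$ amplitude. The speed of spin sound is $c_s=\sqrt b$.

In the Cartesian spin basis, $\psi_0$ is the $z$ component of $\psi$, and the singlet amplitude $\Sigma=\psi\cdot\psi$ satisfies $|\Sigma|^2=n^2-|\mathbf F|^2$. If $\Sigma$ has no zero, the momentum relative to the background is

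$$P=\int\big[\operatorname{Im}(\psi^*\!\cdot\psi')-\tfrac12(\arg\Sigma)'\big]dx=\int\operatorname{Im}(\Theta\cdot\psi')\,dx,\qquad\Theta=\psi^*-\psi/\Sigma.\tag2$$

By *symmetries* we mean translations, global phases, and the spin rotations that preserve $E$. We measure distances by

$$d(\psi,\tilde\psi)=\|\psi'-\tilde\psi'\|_2+\|n-\tilde n\|_2+\|\mathbf F-\tilde{\mathbf F}\|_2+|q|^{1/2}\|\psi_0-\tilde\psi_0\|_2+|\psi(0)-\tilde\psi(0)|.\tag3$$

A *magnetic soliton* is a finite-energy solution $\Psi_V(x-Vt)$ with empty $m_F=0$ component, whose $m_F=\pm1$ densities $n_\pm$ are even about a centre and satisfy $n_+'<0<n_-'$ to its right. A spin flip gives the opposite magnetization and a reflection reverses $V$, so we take $V>0$.

**Theorem.** *Let $0<b<a$ and $q\le0$.*

1. *A magnetic soliton of velocity $V>0$ exists if and only if $V<c_s$. It is unique up to translation and constant phases of its two components, and depends smoothly on $V$.*

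2. *Its total density is below one everywhere, and its relative phase jump satisfies $0<\Delta\alpha<\pi$. With $N=\int(1-n)\,dx$, its energy $E_V$ and momentum $P_V$ satisfy*
$$E_V=\tfrac23(a-V^2)N,\tag4$$
$$V\frac{dP_V}{dV}=\frac{dE_V}{dV}\le-VE_V\Big(\frac1{b-V^2}+\frac2{a-V^2}\Big)<0.\tag5$$

3. *Every three-component state with $\Sigma\ne0$ and $P=P_V$ has $E\ge E_V$, with equality only for images of $\Psi_V$ under symmetries. Every state in which $\Sigma$ has a zero has $E>E_V$.*

4. *For each $\varepsilon>0$ there is $\delta>0$ with the following property. If a three-component solution starts within distance $\delta$ of $\Psi_V$, then at every time some symmetry brings it within distance $\varepsilon$ of $\Psi_V$.*

The hypotheses cover every antiferromagnetic gas with positive scattering lengths, since $b/a=(a_2-a_0)/(a_0+2a_2)$. The condition on $q$ is sharp. For $q>0$ the $m_F=0$ mode of the background, with kinetic energy $\epsilon$, has $\omega^2=(\epsilon-q)(\epsilon-q+2b)$, which is negative for some $\epsilon$ [16].

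Inequality (5) becomes an equality in both solvable limits. These are $b/a\to0$, where $E_V=\sqrt{b-V^2}$ [1], and $b=a$, where the components decouple and $E_V\propto(a-V^2)^{3/2}$.

The phase deficit can be estimated by inserting the leading-order profile into the exact identity (20) below:

$$\Delta\alpha\approx\pi-\frac{9\pi}8\,\frac ba\,\frac V{c_s}.\tag6$$

This first-order estimate is not part of the theorem. For sodium ($b/a\approx0.036$) at the speed $0.82\,c_s$ reported in Ref. [2], it gives a deficit of about $0.1$ rad.

## Discussion

The magnetic soliton is thus an exact solution of the spin-1 equations, and it is the ground state at its own momentum. Spin exchange cannot destabilize it, even at $q=0$, where populating $m_F=0$ costs no Zeeman energy. A negative $q$ only pins the direction of its magnetization. Equation (4) suggests measuring the soliton energy by counting missing atoms, and the phase deficit is a target for Ramsey measurements like those of Refs. [2,3].

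The theorem concerns one moving soliton in a uniform one-dimensional gas, in mean-field theory. It does not treat $V=0$, traps, transverse modes, collisions, or the imprinting process.

## Methods

The proof adapts several known ideas. The least-action construction is standard [17]. Comparing solutions inward from infinity is in the spirit of Refs. [18,19]. The role of $dP/dV<0$ and the passage from minimality to stability come from Refs. [20–22]. A related reduction of the spin-1 kinetic energy was used for static ground states in Ref. [23].

### Travelling-wave equations

Write the two components as $\rho_\pm e^{i\varphi_\pm}$, with $n_\pm=\rho_\pm^2$. The pair $\rho=(\rho_+,\rho_-)$ has background value $\rho_*=(1,1)/\sqrt2$. Define $D=1-n_+-n_-$, $m=n_+-n_-$, and

$$W=\tfrac12(aD^2+bm^2),\qquad G=\sum_\pm\frac{(n_\pm-\frac12)^2}{n_\pm},\qquad U_V=W-\tfrac12V^2G.\tag7$$

A finite-energy travelling wave is a solution of

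$$\varphi_\pm'=V\Big(1-\frac1{2n_\pm}\Big),\qquad\rho''=\nabla U_V(\rho),\qquad\tfrac12|\rho'|^2=U_V(\rho).\tag8$$

It has $E=2\int W$ and $P=V\int G$. Near $\rho_*$ we have $U_V=\frac12[(a-V^2)D^2+(b-V^2)m^2]$ up to cubic terms, so the tails are exponential for $V<c_s$. Put

$$k^2=4(b-V^2),\quad K^2=4(a-V^2),\quad B=4a+8b,\quad C=4(a-b),\quad A=B+C.\tag9$$

Then $B>C>0$ and $K^2=k^2+C$.

The functions $\chi_\pm=e^{-iVx}\rho_\pm e^{i\varphi_\pm}$ solve $\chi_\pm''=Q_\pm\chi_\pm$ with $Q_\pm=-2aD\pm2bm-V^2$. Hence $n_\pm'''=4Q_\pm n_\pm'+2Q_\pm'n_\pm$. The sum of these equations, integrated once, and their difference are

$$-D''+K^2D=6aD^2+6bm^2,\tag{10}$$

$$\mathcal Bm=0,\qquad\mathcal Bf:=f'''-k^2f'+ADf'+BD'f.\tag{11}$$

For $V^2<a$, the maximum principle in (10) gives $D>0$. Integrating (10) gives $E=K^2N/6$, which is (4). For a magnetic soliton centred at $0$, integrating (11) gives, on $x\ge0$,

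$$m''=(k^2-BD-CJ)\,m,\qquad J(x)=\frac1{m(x)}\int_x^\infty D\,|m'|\,ds.\tag{12}$$

If $b\le V^2<a$, Eq. (12) makes the positive decaying function $m$ concave, which is impossible. If $V^2\ge a$, then $|D|<m$ makes $U_V$ negative in the tails, contradicting (8). From now on $0<V<c_s$.

### Existence

Let $Z_V$ be the set of $\rho\ne\rho_*$ in the closed quadrant with $U_V\le0$. It includes the axes and stays away from $\rho_*$.

We first show that $U_V$ has no critical zero other than $\rho_*$. With $\eta_\pm=n_\pm-\frac12$, direct computation gives

$$4U_V+2\rho\cdot\nabla U_V=6aD^2+6bm^2-K^2D,\qquad\sum_\pm\eta_\pm\frac{\partial U_V}{\partial n_\pm}-2U_V=\frac{V^2}2\sum_\pm\frac{\eta_\pm^3}{n_\pm^2}.$$

At a critical zero other than $\rho_*$, the first identity gives $D>0$. The second forces $\eta_\pm$ to have opposite signs, with the positive one larger in modulus. That gives $D<0$, a contradiction.

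Now define

$$S(V)=2\inf\int_0^\infty\Big[\tfrac12|\rho'|^2+\max(U_V,0)\Big]dx\tag{13}$$

over paths from $\rho(0)\in Z_V$ to $\rho_*$. Since $\partial U_V/\partial n_\pm>0$ for $n_\pm\ge1$, truncation lets us assume $n_\pm\le1$.

Take a minimizing sequence and extend each path to the left by a constant. Translate it so that it last touches a fixed small circle about $\rho_*$ at $x=0$. The paths cannot come arbitrarily close to $\rho_*$ at $x<0$, because cutting them there would save a fixed amount of action. A weak local limit therefore tends to $\rho_*$ on the right, reaches or approaches $Z_V$ on the left, and is minimizing.

To the right of its last point in $Z_V$, a minimizer solves (8). If it never met $Z_V$, then $U_V$, $\rho'$ and $\rho''$ would tend to zero as $x\to-\infty$, producing a second critical zero. So it leaves $Z_V$ at a finite point, which we call $0$, and $\rho'(0)=0$. Reflection gives an even solution.

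By minimality, $\mathcal H=-\partial_x^2+\operatorname{Hess}U_V$ is nonnegative on $(0,\infty)$ with a Dirichlet condition, and $\rho'$ is a zero mode. The off-diagonal entry of $\mathcal H$ is $4(a-b)\rho_+\rho_->0$. Replacing a ground state $(\xi_+,\xi_-)$ by $(|\xi_+|,-|\xi_-|)$ cannot raise the quadratic form. By the strong maximum principle, the components of any ground state thus have fixed opposite signs, and the lowest eigenvalue is simple.

Up to exchanging the components, every minimizer is therefore half of a magnetic soliton, possibly preceded by a constant piece.

### Shape of the soliton

Let $\rho$ be any magnetic soliton. We work on $x\ge0$ and set

$$\ell=-m'/m,\qquad L=-\partial_x^2+K^2-12aD.$$

Equation (12) and $12a=B+2C$ give $Lm=C(1-2D+J)m$. This is positive, because $n_+>\frac12$ implies $D<\frac12$. For every $X\ge0$,

$$\int_X^\infty\!\big[f'^2+(K^2-12aD)f^2\big]=\int_X^\infty\!\Big[m^2\big((f/m)'\big)^2+\frac{Lm}mf^2\Big]+\ell(X)f(X)^2.\tag{14}$$

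So $L$ is positive definite, and obeys the maximum principle, on each $(X,\infty)$ with either a Dirichlet or a Neumann condition.

Differentiating (10) gives $L(-D')=12bm^2\ell$, so $D'<0$ for $x>0$. Then $J<D$ and $J'=-\ell(D-J)\le0$.

From (12) we have $\ell'=\ell^2-k^2+BD+CJ$, and so $(m^2\ell')'=m^2(BD'+CJ')<0$ for $x>0$. Hence $\ell'>0$ on $[0,\infty)$. Also $\ell\le k$, since otherwise $\ell$ would blow up. The potential in (12) decays exponentially, so $e^{kx}m$ has a positive limit.

Write $BD+CJ=AJ+B(D-J)$ in (12), multiply by $m'$ and integrate over $(0,\infty)$. This gives $[k^2-AJ(0)]\,m(0)^2=(B-C)\int_0^\infty|J'|m^2$, and therefore

$$AJ<k^2.\tag{15}$$

We use the following elementary fact twice.

**Monotonicity principle.** *Let $h>0$, and let $hr'$ be nonnegative at $0$ and vanish at infinity. Suppose that $(hr')'$ has the sign of $\Phi(x,r(x))$, where $\Phi$ is nonincreasing in $x$ and nondecreasing in $r$. Then $r'\ge0$.*

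Indeed, on a maximal interval where $r'<0$, the function $hr'$ is negative and vanishes at both ends. Its derivative must then be negative somewhere and positive later. But $\Phi(x,r(x))$ is nonincreasing on that interval.

For $r=D/m^2$, Eqs. (10) and (12) give

$$(m^4r')'=m^4r\big[K^2-2k^2+(2B-6a)D+2CJ-2\ell^2-6b/r\big].$$

Since $2B>6a$, the principle shows that $D/m^2$ is nondecreasing. In particular $-D'\le2kD$.

Finally, let $\phi>0$ be the even decaying solution of $L\phi=m^2$. Then $L(-\phi')=2m^2\ell-12aD'\phi>0$ and $L(6b\phi-D)=6aD^2>0$. Hence, for $x>0$,

$$\phi'<0,\qquad0<-D'\le12bk\,\phi.\tag{16}$$

### Green's function and the phase jump

Let $\Gamma=2\chi_+\chi_-^*=|\Gamma|e^{i\alpha}$, with $\alpha(0)=0$. The modulus $|\Gamma|=(n^2-m^2)^{1/2}$ increases to $1$, and $\alpha'=2Vm/|\Gamma|^2>0$ by (8). We write $\alpha_\infty=\Delta\alpha/2$.

With $Y=2(\chi_+\chi_-^{*\prime}-\chi_+'\chi_-^*)$, differentiation gives

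$$\Gamma'''=(Q_++Q_-)\Gamma'+[(Q_++Q_-)\Gamma]'+4bmY.$$

The two functions $\chi_\pm$ carry the same current $-V/2$, which implies $mY=n\Gamma'-n'\Gamma$. Therefore

$$\Gamma'''-k^2\Gamma'+AD\Gamma'+CD'\Gamma=0.\tag{17}$$

This is the adjoint of (11). Consequently

$$[\Gamma,f]:=\Gamma f''-\Gamma'f'+\Gamma''f+(AD-k^2)\Gamma f\quad\text{satisfies}\quad[\Gamma,f]'=\Gamma\,\mathcal Bf.$$

Taking $f=m$ gives $[\Gamma,m]=0$. By (12), this reads

$$\Gamma''+\ell\Gamma'+C(D-J)\Gamma=0.\tag{18}$$

Next let $f=mw$ decay with its derivatives, and put $R=\mathcal B(mw)$. Integrate $[\Gamma,f]'$ from $x$ to infinity, multiply by $\Gamma^*(x)$ and take the imaginary part. Using $\operatorname{Im}\Gamma^*\Gamma'=2Vm$, we obtain

$$2Vm^2w'(x)=\int_x^\infty|\Gamma(x)||\Gamma(s)|\sin[\alpha(s)-\alpha(x)]\,R(s)\,ds.\tag{19}$$

Both $\alpha_\infty-\alpha(x)$ and $\int_x^\infty m$ are $O(m(x))$. So (19) also gives $|w'(x)|\lesssim\sup_{s\ge x}|R|/m$.

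Apply (19) to $u=|\Gamma|\sin(\alpha_\infty-\alpha)$, which solves (17) and hence has $\mathcal Bu=(B-C)D'u$. On the maximal interval $(x_0,\infty)\subset(0,\infty)$ where $u>0$, we get $(u/m)'<0$, including at $x_0$. Thus $u(x_0)>0$, so $x_0=0$ and $\alpha_\infty<\pi$. Moreover $u'(0)=-|\Gamma(0)|\alpha'(0)\cos\alpha_\infty$ is negative. Hence $\alpha_\infty<\pi/2$, that is, $\Delta\alpha<\pi$. In particular, the kernel in (19) is positive.

Taking $f=\Gamma$ in the bracket and integrating the imaginary part gives

$$k^2\sin\Delta\alpha=12b\int_0^\infty|D'|\,|\Gamma|^2\sin2\alpha\,dx.\tag{20}$$

Estimate (6) follows on inserting the leading-order profiles $D=3bm^2/2a$, $m=(k/2c_s)\operatorname{sech}kx$ and $\Gamma=(V/c_s)\operatorname{sech}kx+i\tanh kx$.

### Uniqueness

Take two magnetic solitons with the same $V$. Translate them so that $r=m_2/m_1\to1$ at $+\infty$. Call their centres $x_1,x_2$, and put $x_*=\max(x_1,x_2)$ and $\Delta=D_2-D_1$. Subtracting their equations gives

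$$\tfrac12(L_1+L_2)\Delta=6bm_1^2(r^2-1),\qquad\mathcal B_1(m_1r)=-Am_2'\Delta-Bm_2\Delta'.\tag{21}$$

Suppose $\Delta'(X)=0$ for a large $X$. Fix $0<\gamma<k$ and let $\|\Delta\|=\sup_{s\ge X}e^{\gamma(s-X)}(|\Delta|+|\Delta'|)$. The bound after (19) gives $|r-1|\lesssim\|\Delta\|$ on $[X,\infty)$. Inverting $-\partial_x^2+K^2$ with a Neumann condition in the first equation then gives $\|\Delta\|\le o(1)\|\Delta\|$ as $X\to\infty$. So $\Delta=0$ and $r=1$ on $[X,\infty)$, and the solitons coincide.

If they are distinct, we may therefore label them so that $\Delta'<0$ near infinity. Let $X\ge x_*$ be minimal with $\Delta'<0$ on $(X,\infty)$. There $\Delta>0$, so the second equation in (21) has a positive right side. By (19), $r'>0$ and $r<1$ on $[X,\infty)$.

Multiply the first equation by $\Delta$ and integrate over $(X,\infty)$. By (14), this forces $\Delta'(X)<0$. Hence $X=x_*$, with $\Delta'(x_*)<0<r'(x_*)$.

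If $x_*=x_2$, however, then $\Delta'(x_*)=-D_1'\ge0$. If $x_*=x_1$, then $r'(x_*)=m_2'/m_1\le0$. Both cases are contradictory, which proves uniqueness.

### Dependence on the velocity

Set $z=\operatorname{Im}\Gamma$, which is increasing because $\alpha_\infty<\pi/2$. For a decaying function $f$, define $R_f=-Am'f-Bmf'$ and

$$\Lambda_x[f]=\int_x^\infty\Big[z(s)-\frac{z(x)}{u(x)}u(s)\Big]R_f(s)\,ds=\int_x^\infty\Big[\Omega(s)+\frac{z(x)}{u(x)}\tilde\Omega(s)\Big]f(s)\,ds.\tag{22}$$

The second form follows by parts, with $\Omega=Bmz'-Cm'z$ and $\tilde\Omega=Cm'u-Bmu'$. By (19), if $\mathcal B(mw)=R_f$, then $w'(x)$ is a positive multiple of $\Lambda_x[f]$.

Clearly $\Omega>0$. Also $\tilde\Omega>0$, because $-u'/u>\ell$ and $B>C$. Equations (12), (15) and (18) give

$$\Omega'=-m\big[(2B-C)\ell z'+C(k^2-AJ)z\big]\le0.\tag{23}$$

We claim that

$$\Lambda_x[f]\ge c_x\Lambda_0[f]\quad\text{whenever }f/\phi\text{ is nondecreasing},\qquad c_x:=\frac{\Lambda_x[\phi]}{\Lambda_0[\phi]}.\tag{24}$$

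Indeed, $R_\phi\ge0$ by (16) and $z/u$ increases, so the first form of (22) gives $0<c_x\le1$. By the second form, $\Lambda_x-c_x\Lambda_0$ has a density that is negative on $s<x$ and nonnegative on $s>x$. It annihilates $\phi$. Applying it to $f-(f/\phi)(x)\,\phi$, which has the same sign pattern, proves (24).

**Lemma.** *Let $\sigma\ge0$, and let $f$ and $mw$ be even, exponentially decaying solutions of*

$$Lf=12bm^2w+\sigma D,\qquad\mathcal B(mw)=R_f.\tag{25}$$

*Then $w'\ge0$ on $x\ge0$, and $\int_0^\infty f\ge0$. If $\sigma=0$, then $f=w=0$.*

*Proof.* The translation mode $(-D',\ell)$ solves (25) with $\sigma=0$. So $f_\lambda=f-\lambda D'$ and $w_\lambda=w+\lambda\ell$ solve (25) for every $\lambda\ge0$.

The bound after (19) shows that $w$ is bounded. For large $\lambda$ we therefore have $Lf_\lambda\ge0$ on $[1,\infty)$ and $f_\lambda(1)\ge0$. Then $f_\lambda\ge0$ on $[1,\infty)$, and $w_\lambda'\ge0$ there by (22). On $[0,1]$, $w_\lambda'\ge0$ for large $\lambda$ because $\ell'>0$.

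Now suppose $w_\lambda'\ge0$ for some $\lambda\ge0$. Then $H=12bw_\lambda+\sigma D/m^2$ is nondecreasing. The ratio $r=f_\lambda/\phi$ satisfies $(\phi^2r')'=m^2\phi\,(r-H)$ and $r'(0)\ge0$, so it is nondecreasing by the monotonicity principle.

Since $w$ is even, $\Lambda_0[f]=0$. Equations (24) and (16) then give

$$\Lambda_x[f_\lambda]\ge\lambda c_x\Lambda_0[-D']\ge\theta\lambda\,\Lambda_x[-D'],\qquad\theta=\frac{\Lambda_0[-D']}{12bk\,\Lambda_0[\phi]}\in(0,1].$$

This says that $w'_{(1-\theta)\lambda}\ge0$. Iterating gives $w'\ge0$, and so $f/\phi$ is nondecreasing.

Because $\int_0^\infty\Omega f=\Lambda_0[f]=0$, there is $x_0$ with $f\le0$ before $x_0$ and $f\ge0$ after it. By (23),

$$\Omega(x_0)\int_0^\infty f=\int_0^\infty[\Omega(x_0)-\Omega]\,f\ge0.$$

If $\sigma=0$, the same argument applies to $-(f,w)$, so $w$ is constant and $f=12bw\phi$. Then $\Lambda_0[f]=0$ gives $f=w=0$. ∎

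An even decaying zero mode of $\mathcal H$ on the line would solve (25) with $\sigma=0$, so there is none. The implicit function theorem in even $H^2$ functions then continues the soliton smoothly in $V$.

Along this branch the Dirichlet operator $\mathcal H$ has only one eigenvalue near zero, its lowest. The zero mode $\rho'$ is therefore still a ground state and keeps its signs. The branch thus consists of magnetic solitons, which completes part 1.

Now parametrize the branch by $k$, and write $D=k^2\tau(kx)$ and $m=k^2\mu(kx)$. In these variables $k$ enters (10) and (11) only through $K^2/k^2=1+C/k^2$. Applying $k\partial_k$ shows that

$$f=k\partial_kD-2D-xD',\qquad mw=k\partial_km-2m-xm'$$

solve (25) with $\sigma=2C$. The lemma gives $k\,dN/dk\ge N$. With $E_V=K^2N/6$, this is the inequality in (5).

By existence and uniqueness, $S(V)=\int(\frac12|\rho'|^2+U_V)\,dx=E_V-VP_V$. Stationarity of this integral gives $S'=-P_V$, hence $dE_V/dV=V\,dP_V/dV$. This completes part 2, and shows that **$S$ is strictly convex**.

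The point $D=0$, $m^2=1-V^2/b$ lies in $Z_V$ and tends to $\rho_*$ as $V\to c_s$. So $S$ extends continuously with $S(c_s)=0$.

### Minimality among three-component states

For any finite-energy state define $n_\pm=\rho_\pm^2=(n\pm|\mathbf F|)/2$. Then $\rho\to\rho_*$ at both ends of the line, and $|\Theta|^2=G(\rho)$.

Where $\Sigma\ne0$, write $\psi=e^{i\beta}(r_1\mathbf e_1+ir_2\mathbf e_2)$, with a real orthonormal frame $\mathbf e_1,\mathbf e_2,\mathbf e_3$ and $r_1>r_2\ge0$. Then $\rho_\pm=(r_1\pm r_2)/\sqrt2$. Where $r_2=0$, choose $\mathbf e_2$ along $\mathbf e_1'$.

Put $v_\pm=\beta'\mp\mathbf e_1'\cdot\mathbf e_2$, and let $e$ and $p$ be the integrands of (1) and (2). Projecting $\psi'$ on the frame gives, almost everywhere,

$$|\psi'|^2=|\rho'|^2+\sum_\pm n_\pm v_\pm^2+|\mathbf e_3\cdot\psi'|^2,\qquad p=\sum_\pm(n_\pm-\tfrac12)v_\pm.$$

Completing squares yields, for any $V$,

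$$e-Vp=\tfrac12|\psi'-iV\Theta^*|^2+U_V(\rho)+|q||\psi_0|^2,\tag{26}$$

$$|\psi'-iV\Theta^*|^2=|\rho'|^2+\sum_\pm n_\pm\Big[v_\pm-V\Big(1-\frac1{2n_\pm}\Big)\Big]^2+|\mathbf e_3\cdot\psi'|^2.\tag{27}$$

Suppose first that $\Sigma$ has a zero. Then $\rho$ reaches an axis from both ends of the line, and $e\ge\frac12|\rho'|^2+W$ on the way. So $E\ge S(V')$ for every $V'\in(0,c_s)$. Strict convexity gives $E\ge S(0^+)>S(V)+VP_V=E_V$.

Suppose next that $\Sigma\ne0$. Let $V_*>0$ be the largest speed, not exceeding $c_s$, for which $U_{V_*}(\rho(x))\ge0$ for all $x$. If $V_*<c_s$, the path touches $Z_{V_*}$, because $2W/G\ge b-o(1)$ near $\rho_*$. Apply (13) on each side of the touching point, and use (26) and (27). We find

$$E\ge S(V_*)+V_*P.\tag{28}$$

This also holds for $V_*=c_s$, where $S=0$. When $P=P_V$, the right side is a strictly convex function of $V_*$ with minimum $E_V$ at $V_*=V$. This is the inequality in part 3.

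In the case of equality, $V_*=V$ and both halves of $\rho$ minimize (13). So $\rho$ is the soliton profile, possibly with a flat piece inserted at its centre. The last two terms of (27) vanish, which gives $P=V\int G$. A flat piece would then make $P>P_V$, so there is none.

Since $r_2>0$ everywhere, $\mathbf e_3\cdot\psi'=0$ makes $\mathbf e_3$ constant, and $v_\pm$ are the phase gradients in (8). Thus $\psi$ is a spin rotation of $\Psi_V$, up to translation and phase. For $q<0$ equality also requires $\psi_0=0$, so $\mathbf e_3=\pm\hat{\mathbf z}$. This proves part 3.

### Nonlinear stability

We use the standard global flow in the energy space, in which $\psi(t)-\psi(0)$ is continuous in $H^1$ and $E$ is conserved [24]. Its construction, written out for a coupled system in Ref. [15], applies here because the nonlinearity is locally Lipschitz into $H^1$ and $E$ bounds $\|\psi\|_\infty$. The momentum (2) generates translations and is conserved while $\Sigma\neq0$.

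Convergence in $d$ implies local uniform convergence of $\psi$ and uniform convergence of $n$ and $\mathbf F$. Since $|\Theta|^2=G\lesssim W$ near $\Psi_V$, both $E$ and $P$ are continuous there. Data close to $\Psi_V$ have $E<S(0^+)$, so $\Sigma$ never vanishes and $P$ is conserved for all time.

It therefore suffices to prove the following. If $E[\psi^j]\to E_V$ and $P[\psi^j]\to P_V$, then a subsequence converges to $\Psi_V$ in $d$, up to symmetries.

By (28) and strict convexity, the speeds $V_j=V_*(\psi^j)$ tend to $V$. Translate so that $\rho^j(0)\in Z_{V_j}$. The energy bound keeps $\psi^j$ bounded, and $U_{V_j}\ge0$ keeps $|\Sigma^j|$ bounded below. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a finite-energy state $\psi$ with $U_V(\rho)\ge0$ and $\rho(0)\in Z_V$.

For $\psi^j$ at speed $V_j$, the three terms on the right of (26) are nonnegative, and their total integral tends to $S(V)$. For the limit $\psi$, that integral is at least $S(V)$. Lower semicontinuity is therefore an equality for each term. So $\psi^{j\prime}-iV_j\Theta^{j*}$ and $|q|^{1/2}\psi_0^j$ converge strongly in $L^2$, and the tails of the integral are uniformly small.

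Small action keeps the tails of $\rho^j$ near $\rho_*$, where $U_{V_j}$ controls both $W$ and $G$. Hence $n^j-1$, $\mathbf F^j$, $\Theta^j$ and $\psi^{j\prime}$ all converge in $L^2$. Thus $d(\psi^j,\psi)\to0$, with $E[\psi]=E_V$ and $P[\psi]=P_V$. By part 3, $\psi$ is an image of $\Psi_V$ under a symmetry. This proves part 4. ∎
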